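\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lm}[theorem]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{\bf Prescribed marginals and uniqueness of fronts at phase boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlen, Carvalho, Esposito, Lebowitz and Marra that the free energy of a binary fluid has exactly one monotone critical front, up to translation. In terms of the inverses of the profiles, the Euler--Lagrange equations prescribe the marginals of a bounded function on a square, and uniqueness follows from one integration against a bounded test function. No decay estimate, rearrangement or comparison principle is needed. The same marginal equations show that the front is the only minimizer, and they apply to the one component model as well.
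\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 45G15, 49S05, 82B26}

\section{Introduction}

\subsection{The variational problem}

We study the planar interface in a fluid made of two species that repel each other. When the densities are $s,t\ge0$, the local excess free energy is
\begin{equation}\label{phi}
\phi(s,t)=\psi(s)+\psi(t)+\kappa st-g\ ,\qquad \psi(s)=s\ln s-\lambda s\ .
\end{equation}
Here $\lambda$ is the chemical potential, $\kappa>0$ is the strength of the repulsion, and the constant $g$ is chosen so that $\min\phi=0$. We work throughout in the regime of phase coexistence \cite{CCELM03}, in which there are densities $\rho^-<\rho^+$ with $\phi(\rho^-,\rho^+)=\phi(\rho^+,\rho^-)=0$.

Let $\CC$ be the set of pairs $(m,n)$ of non negative measurable functions on $\R$ that tend to $(\rho^-,\rho^+)$ at $-\infty$ and to $(\rho^+,\rho^-)$ at $+\infty$. Let $\MM$ be the subset in which $m$ is non decreasing and $n$ is non increasing. The cost of such a transition is
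\begin{equation}\label{G}
\G(m,n)=\int_\R\int_\R j(x-y)\,\phi(m(x),n(y))\dd x\dd y\ \in[0,\infty]\ .
\end{equation}
We assume only that {\it $j$ is an even probability density with a finite first moment, and that $j>0$ on some non empty bounded open interval $U$}. A {\it critical point} is a pair in $\MM$ that solves the Euler--Lagrange equations
\begin{equation}\label{EL}
\ln m+\kappa\, j*n=\mu\ ,\qquad \ln n+\kappa\, j*m=\mu\ ,\qquad \mu=\lambda-1\ .
\end{equation}
It does not matter whether these are required everywhere or almost everywhere: the convolutions are continuous, and a monotone function that agrees almost everywhere with a continuous one coincides with it. In particular, critical points are continuous.

The model of Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} is the case in which $j$ is symmetric decreasing and compactly supported. In their notation, $j=\bar J/\widehat J$ and $\kappa=\beta\widehat J$.\footnote{With the chemical potential terms written out, the functional (5.4) of \cite{CCELM} is the integral of $\psi(m)+\psi(n)+\kappa m\,(j*n)-g$. The $x$--integrand in (\ref{G}) differs from this by $j*h-h$, where $h=\psi(n)$, and the improper integral of $j*h-h$ is $(h(-\infty)-h(+\infty))\int zj(z)\dd z=0$. The equations (\ref{EL}) are (6.1) of \cite{CCELM}.}
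The minimum of $\G$ is the surface tension. To compute it from (\ref{EL}), one needs to answer the following question.

\medskip
\noindent$\bullet$ {\it Do the equations (\ref{EL}) single out one monotone front, up to translation?}
\medskip

The main theorem of \cite{CCELM}, Theorem 7.1 there, says that they do, and that the front is symmetric. It is Theorem~\ref{main} below.

\subsection{Marginals and uniqueness of fronts}

There are two established approaches to such questions. The first relies on the comparison principle, as in the work on one component equations by De Masi, Orlandi, Presutti and Triolo \cite{DOPT}, Bates, Fife, Ren and Wang \cite{BFRW}, and Chen \cite{Chen}. One slides or squeezes one front against another. Since the two fronts have the same limits, ordering them takes a separate argument near infinity, which rests on the stability of the pure phases.

The second approach is due to Alberti and Bellettini \cite{AB,A}, who found that the one component free energy is a convex functional of the inverse of the profile. In \cite{CCELM} this was identified with McCann's displacement convexity \cite{McC} and extended to $\G$. That proof also has to control infinity. The interaction is integrated by parts twice, the boundary terms produce first moments, and exponential decay is proved in order to make these finite. El-Khatib, Macris, Richardson and Urbanke carried the method over to general pairs of convolution equations, first under decay hypotheses \cite{EMRU1}, and then by approximation with profiles that are constant near infinity \cite{EMRU2}.

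Our uniqueness proof keeps the inverse functions, but never evaluates the free energy. Let $X$ and $Y$ be the inverses of $m$ and $n$, and put
$$K(\xi)=\int_{-\infty}^\xi j(z)\dd z\ ,\qquad I=(\rho^-,\rho^+)\ .$$
The equations (\ref{EL}) say that $K(X(s)-Y(t))$ has prescribed marginals on $I\times I$. Two fronts therefore give two functions whose difference is orthogonal to every bounded function of $s$ alone or of $t$ alone. A suitable sum of two such test functions has the same sign as the difference, and this forces the fronts to be translates. The sign comes from the monotonicity of $K$, which is the first order form of the convexity used in \cite{CCELM}. The gain is that we integrate a bounded function over a bounded square, so that the tails of the fronts need no attention at all.

Testing equal marginals against an additive function is a familiar device in tomography; see Fishburn, Lagarias, Reeds and Shepp \cite{FLRS}. A related uniqueness statement, for a logistic $K$, occurs in the theory of graph limits \cite{CDS}. Truncating a test function is likewise standard for monotone operators. What we add is the observation that the front problem has this form. For existence we use the direct method. A non negative form of the free energy, and minimization in one profile at a time, are already used in \cite{EMRU2}, and general existence results were obtained earlier by Kudekar, Richardson and Urbanke \cite{KRU}.

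Sections \ref{inv}--\ref{uniq} contain the whole proof of the main theorem. The last two sections are complements, which treat minimality among non monotone profiles and the one component model.

\section{The equations for the inverse profiles}\label{inv}

\begin{lm}\label{marg}
Let $(m,n)$ be a critical point. Then $m$ and $n$ are homeomorphisms of $\R$ onto $I$. If $X$ and $Y$ are their inverses, the function $P(s,t)=K(X(s)-Y(t))$ satisfies
\begin{equation}\label{P}
\int_I P(s,t)\dd t=\rho^++\frac{\psi'(s)}{\kappa}\ ,\qquad
\int_I P(s,t)\dd s=\rho^++\frac{\psi'(t)}{\kappa}\ .
\end{equation}
\end{lm}

\noindent{\bf Proof:} Suppose that $m$ is constant on $[x,x']$, with $x<x'$. By the first equation in (\ref{EL}),
$$\int_\R j(z)\,[n(x-z)-n(x'-z)]\dd z=0\ .$$
The bracket is continuous and non negative, so it vanishes for $z\in U$. Thus $n$ is constant on $[x,x']-U$. Since $j>0$ on $-U$ too, the second equation shows in the same way that $m$ is constant on $[x,x']-U+U$. This extends $[x,x']$ by $|U|$ at each end. By iteration $m$ is constant on $\R$, which is false. Hence $m$, and likewise $n$, is strictly monotone, and the first claim follows.

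Next, $\rho^+-n(y)=|\{t\in I: Y(t)<y\}|$ and $\rho^+-m(x)=|\{s\in I: X(s)>x\}|$. Convolving with the even function $j$ gives
$$\rho^+-j*n(x)=\int_I K(x-Y(t))\dd t\ ,\qquad \rho^+-j*m(y)=\int_I K(X(s)-y)\dd s\ .$$
Take $x=X(s)$ in the first identity and $y=Y(t)$ in the second, and use (\ref{EL}) together with $\psi'(s)=\ln s-\mu$. \qed

\section{Existence of a critical point}\label{exist}

We begin by checking that there is no third bulk phase.

\begin{lm}\label{zeros}
The only zeros of $\phi$ are $(\rho^-,\rho^+)$ and $(\rho^+,\rho^-)$. Moreover, $\rho^\pm=e^{\mu-\kappa\rho^\mp}$.
\end{lm}

\noindent{\bf Proof:} Since $\psi'(0+)=-\infty$, a zero $(s,t)$ is an interior minimum, and so $\ln s+\kappa t=\mu=\ln t+\kappa s$. If $s\ne t$, put $2\theta=\ln(s/t)=\kappa(s-t)$. Then
$$\kappa s=\frac{\theta e^{\theta}}{\sinh\theta}\ ,\qquad \kappa t=\frac{\theta e^{-\theta}}{\sinh\theta}\ ,\qquad
\mu+\ln\kappa=\ln\frac{\theta}{\sinh\theta}+\theta\coth\theta\ .$$
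The last expression is even in $\theta$, tends to $1$ at $0$, and has derivative $1/\theta-\theta/\sinh^2\theta>0$ for $\theta>0$. So the two given zeros are the only ones off the diagonal, and $\mu+\ln\kappa>1$. A zero with $s=t$ would then have $\ln(\kappa s)+\kappa s>1$, that is, $\kappa s>1$. The Hessian determinant $s^{-2}-\kappa^2$ would be negative, which is impossible at a minimum. \qed

\begin{lm}\label{ex}
$\G$ attains its minimum over $\MM$, and it does so at a critical point.
\end{lm}

\noindent{\bf Proof:} The infimum is finite, since a sharp interface costs a constant times $\int|z|j(z)\dd z$. Take a minimizing sequence $(m_k,n_k)$, translated so that each $m_k$ crosses the midpoint $\bar\rho$ of $I$ at the origin. By Helly's selection theorem, a subsequence converges pointwise to a monotone pair $(m,n)$, and $m(-\infty)\le\bar\rho\le m(+\infty)$. By Fatou's lemma, $\G(m,n)\le\inf_\MM\G$. The function $x\mapsto\int j(z)\phi(m(x),n(x-z))\dd z$ is therefore integrable, so its limits $\phi(m(\pm\infty),n(\pm\infty))$ vanish. By Lemma~\ref{zeros}, $(m,n)$ lies in $\MM$, and hence is a minimizer there.

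For each $x$, the strictly convex function $s\mapsto\int j(x-y)\phi(s,n(y))\dd y$ has its only minimum at $\widetilde m(x)=e^{\mu-\kappa\, j*n(x)}$. The function $\widetilde m$ is non decreasing with limits $\rho^\pm$ at $\pm\infty$, so $(\widetilde m,n)\in\MM$. Unless $m=\widetilde m$ almost everywhere, we would have $\G(\widetilde m,n)<\G(m,n)$. This proves the first equation in (\ref{EL}), and the second follows by varying $n$ instead. \qed

\section{Up to translation, $\G$ has exactly one critical point}\label{uniq}

\begin{theorem}\label{main}
If $(m,n)$ and $(\widetilde m,\widetilde n)$ are critical points of $\G$ in $\MM$, then for some $c\in\R$,
$$(\widetilde m(x),\widetilde n(x))=(m(x-c),n(x-c))\qquad\text{for all }x\ .$$
There is exactly one critical point with $m(0)=n(0)$, and it satisfies $m(x)=n(-x)$ for all $x$.
\end{theorem}

\noindent{\bf Proof:} Apply Lemma~\ref{marg} to both critical points, and put $u=\widetilde X-X$ and $v=\widetilde Y-Y$. By (\ref{P}), both marginals of the bounded function $\widetilde P-P$ vanish. Therefore
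\begin{equation}\label{key}
\int_I\int_I\big[\widetilde P(s,t)-P(s,t)\big]\,\big[\arctan u(s)-\arctan v(t)\big]\dd s\dd t=0\ .
\end{equation}
With $\xi=X(s)-Y(t)$, the first bracket is $K(\xi+u(s)-v(t))-K(\xi)$. Now $K$ is non decreasing on $\R$ and strictly increasing on $U$. So the integrand is non negative, and it is positive wherever $\xi\in U$ and $u(s)\ne v(t)$. Since it is also continuous, (\ref{key}) gives
$$u(m(x))=v(n(y))\qquad\text{whenever }x-y\in U\ .$$
Thus $u\circ m$ is constant on each of the open intervals $y+U$, and hence equal to one constant $c$ on $\R$. Then $v=c$ as well. This says that $\widetilde X=X+c$ and $\widetilde Y=Y+c$, which is the first claim.

A critical point exists by Lemma~\ref{ex}. For it, $m-n$ is continuous, strictly increasing and changes sign, so exactly one translate has $m(0)=n(0)$. The reflected pair $(n(-x),m(-x))$ is a critical point with the same normalization, and so it equals $(m(x),n(x))$. \qed

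\section{The critical front is the only minimizer}\label{minsec}

Lemma~\ref{ex} and Theorem~\ref{main} already show that every critical point minimizes $\G$ over $\MM$. The marginal equations also give minimality over all of $\CC$. The argument is a calibration; see \cite{CEF} for calibrations of general non local functionals. An identity close to (\ref{rep}) below is central to \cite{KRU}, and the comparison of level sets is the one that underlies the rearrangement inequalities of \cite{A,EMRU2}.

\begin{theorem}\label{min}
If $(m_0,n_0)$ is a critical point, then $\G(m,n)\ge\G(m_0,n_0)$ for all $(m,n)\in\CC$. Equality holds if and only if $(m,n)$ is almost everywhere a translate of $(m_0,n_0)$.
\end{theorem}

\noindent{\bf Proof:} We may suppose that $\G(m,n)<\infty$; the sharp interface is one such pair. Since $\kappa>0$,
$$\phi(\sigma\wedge\rho^+,\tau\vee\rho^-)+\phi(\sigma\vee\rho^+,\tau\wedge\rho^-)\le\phi(\sigma,\tau)+\phi(\rho^+,\rho^-)=\phi(\sigma,\tau)\ .$$
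The second term on the left is positive unless $\sigma\le\rho^+$ and $\tau\ge\rho^-$. So passing to $(m\wedge\rho^+,n\vee\rho^-)$ lowers $\G$ strictly, unless it changes the profiles only on a null set. The same holds for $(m\vee\rho^-,n\wedge\rho^+)$. We may thus assume that $m$ and $n$ take values in $\bar I$.

Let $X$, $Y$ and $P$ be the functions that Lemma~\ref{marg} associates to $(m_0,n_0)$. For $\sigma,\tau\in\bar I$,
\begin{equation}\label{rep}
\phi(\sigma,\tau)=\kappa\int_I\int_I\big[P\,1_{\{s<\sigma,\ t<\tau\}}+(1-P)\,1_{\{s\ge\sigma,\ t\ge\tau\}}\big]\dd s\dd t\ .
\end{equation}
Indeed, both sides vanish at $(\rho^+,\rho^-)$, and by (\ref{P}) both have gradient $(\psi'(\sigma)+\kappa\tau,\ \psi'(\tau)+\kappa\sigma)$.

For $s,t\in I$, the sets $A_s=\{m>s\}$ and $B_t=\{n\le t\}$ agree with $(0,\infty)$ outside a bounded set. Hence $\alpha(z)=|A_s\setminus(B_t+z)|$ and $\gamma(z)=|(B_t+z)\setminus A_s|$ are finite and continuous, and
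$$\alpha(z)-\gamma(z)=z-\xi\ ,\qquad\text{where}\quad \xi=\xi(s,t)=\int_\R(1_{B_t}-1_{A_s})\dd x\ .$$
Insert (\ref{rep}) in (\ref{G}) and put $z=x-y$. Tonelli's theorem gives
\begin{equation}\label{cal}
\G(m,n)=\kappa\int_I\int_I\int_\R j\,[P\alpha+(1-P)\gamma]\dd z\dd s\dd t
=\kappa\int_I\int_I\big[L_P(\xi)+R\big]\dd s\dd t\ ,
\end{equation}
where
$$L_p(\xi)=\int_\R j(z)\,[p(z-\xi)_++(1-p)(\xi-z)_+]\dd z\ ,\qquad R=\int_\R j\,\min\{\alpha,\gamma\}\dd z\ge0\ .$$
The function $L_p$ is the usual quantile loss \cite{KB}. Its derivative is $K-p$, so it is convex, and it is minimal exactly where $K(\xi)=p$. For the pair $(m_0,n_0)$ itself, the level sets are half lines, so that $R=0$ and $\xi=X(s)-Y(t)$, and then $K(\xi)=P$. This pair therefore minimizes the last integrand in (\ref{cal}) at every $(s,t)$, which proves the inequality.

If there is equality, then $R=0$ and $K(\xi)=P$ almost everywhere. Consider such a point $(s,t)$ in the open set $O=\{X(s)-Y(t)\in U\}$. There $\xi=X(s)-Y(t)\in U$, and $\min\{\alpha,\gamma\}=0$ on $U$. Taking $z=\xi$ and $z=\xi+h$, we find that, up to null sets, $A_s=B_t+\xi$ and $A_s+h\subset A_s$ for all small $h>0$. Hence, up to null sets,
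$$A_s=(X(s)+u(s),\infty)\ ,\qquad B_t=(Y(t)+v(t),\infty)\ ,\qquad\text{with}\quad u(s)=v(t)\ .$$
By Fubini's theorem, $u$ and $v$ are almost everywhere equal to one constant on the sides of any open rectangle in $O$. Since both projections of $O$ are the whole interval $I$, we get $u=v=c$ almost everywhere, for a single constant $c$. Integrating over the levels gives $(m,n)=(m_0,n_0)(\cdot-c)$ almost everywhere. The converse is clear. \qed

\medskip
\noindent{\bf Remark:} For any $(m,n)\in\MM$ we have $R=0$, and $\xi(s,t)$ is the difference of the generalized inverses of $m$ and $n$. Since $L_p$ is convex, (\ref{cal}) also yields the displacement convexity inequality of \cite[Theorem 5.2]{CCELM}, with no moment condition on the profiles.

\section{Fronts in the one component model}

Finally, we apply the last result to the functional
$$\F(m)=\int_\R F(m(x))\dd x+\frac\kappa2\int_\R\int_\R j(x-y)\,(m(x)-m(y))^2\dd x\dd y\ ,$$
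where $F\in C^1(\R)$ vanishes at two points $a<b$ and is positive elsewhere. The profiles are now the measurable functions with limits $a$ at $-\infty$ and $b$ at $+\infty$. The following is \cite[Theorem 4.1]{CCELM} for continuous critical points, with competitors that need not be monotone. Continuity is automatic when $F'(s)+2\kappa s$ is strictly increasing on $[a,b]$. We make no claim about critical points with jumps.

\begin{theorem}
Let $m_0$ be a continuous non decreasing profile with $F'(m_0)=2\kappa(j*m_0-m_0)$. Then $\F(m)\ge\F(m_0)$ for every profile $m$, with equality if and only if $m$ is almost everywhere a translate of $m_0$.
\end{theorem}

\noindent{\bf Proof:} Put $(\rho^-,\rho^+)=(a,b)$, and replace (\ref{phi}) by
$$\phi(s,t)=\tfrac12F(s)+\tfrac12F(a+b-t)+\tfrac\kappa2(s+t-a-b)^2\ ,\qquad s,t\in\R\ .$$
Then $\F(m)=\G(m,a+b-m)$. This $\phi$ is non negative, vanishes only at $(a,b)$ and $(b,a)$, and has the form $\psi_1(s)+\psi_2(t)+\kappa st$ with $\psi_1,\psi_2\in C^1$. With $n_0=a+b-m_0$, the pair $(m_0,n_0)$ is a continuous monotone solution of
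$$\psi_1'(m_0)+\kappa\,j*n_0=0\ ,\qquad \psi_2'(n_0)+\kappa\,j*m_0=0\ .$$
These are the only properties of $\phi$ and of the critical point used in the proofs of Lemma~\ref{marg} and Theorem~\ref{min}. Those proofs therefore apply, with $\psi_1$ in place of $\psi$ in the first variable and $\psi_2$ in the second. \qed

\end{document}
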